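# Width expansions for tensor programs and a proof of the Dyer–Gur-Ari conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyer and Gur-Ari conjectured that the order, in the width $n$, of any contraction of parameter derivatives of a random neural network can be read from the components of a graph. For deep networks at general inputs this was known for polynomial activations. We prove the conjecture at every depth for all activations with polynomially bounded derivatives, including tanh and ReLU. We also prove it for every architecture described by a smooth tensor program, with weights that need not be Gaussian. We then show that all joint cumulants of the averages computed by a smooth tensor program have asymptotic expansions in the width to every order. This applies to networks trained for finitely many steps in the feature-learning regime. Both results rest on an exponent for randomly weighted graph functionals, modelled on the one Yamagishi developed for fractional Brownian motion.

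**Keywords:** wide neural network, correlation function, tensor program, asymptotic expansion, cumulant, weighted graph, exponent, Gaussian interpolation.

## 1 Introduction

Consider a fully connected network with $L$ hidden layers of width $n$:
$$
h^1(x)=Ux,\qquad h^{l+1}(x)=n^{-1/2}\xi^l\sigma(h^l(x)),\qquad f(x)=n^{-1/2}V^\top\sigma(h^L(x)). \tag{1.1}
$$
The dimension of $x$ is fixed. The entries of $U,\xi^1,\dots,\xi^{L-1},V$ are independent standard normal variables, collected in a vector $\theta=(\theta_\mu)$.

Fix inputs $x_1,\dots,x_m$ and put $f_k=f(x_k)$. For a finite multigraph $G$ on $\{1,\dots,m\}$, define
$$
T_G=\sum_{(\mu_e)_e}\ \prod_{k=1}^m\Big(\prod_{e\ni k}\frac{\partial}{\partial\theta_{\mu_e}}\Big)f_k . \tag{1.2}
$$
There is one summation index for each edge, and a loop differentiates its vertex twice. A single edge gives the neural tangent kernel. Larger trees describe how this kernel moves during training.

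Let $c_{\rm e}$ and $c_{\rm o}$ be the numbers of components of $G$ with an even and an odd number of vertices. Dyer and Gur-Ari [DG20, Conjecture 1] conjectured that
$$
E[T_G]=O(n^{s_G}),\qquad s_G=c_{\rm e}+\frac{c_{\rm o}}2-\frac m2 , \tag{1.3}
$$
and based their analysis of finite-width training on this bound. They proved it for linear networks, for one hidden layer with a smooth activation, and for ReLU when all inputs coincide. Aitken and Gur-Ari [AG20] proved it for polynomial activations, and Andreassen and Dyer [AD20] formulated a version for convolutional networks. For smooth activations, Huang and Yau [HY20] obtained bounds with logarithmic factors for the particular contractions that form the neural tangent hierarchy. To our knowledge, (1.3) has remained open for deep tanh and ReLU networks; see [YGG26, Appendix A] for a recent account.

A broader problem is to expand network statistics in powers of the width. At initialization, Hanin [Ha24] did so for the outputs of fully connected networks and their input derivatives, using the Markov property from layer to layer. Training destroys this property, because each matrix and its transpose are reused. The resulting computations are described by Yang's tensor programs [Ya19, Ya20, YH21], whose averages obey a law of large numbers, also for non-Gaussian matrices [GY22].

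Less is known beyond that limit. Agazzi, Mosig García and Trevisan [AMT26] proved a rate $n^{-1/2}$ for the Gaussian limit of programs without transposes. Wen, Bietti, Ghosh, Misiakiewicz and Wu [WB+26] proved a central limit theorem for *split* programs, in which all matrix multiplications precede the computation of averages. Corrections of order $1/n$ for trained networks were derived by field-theoretic methods in [BP23].

We prove (1.3), in every $L^p$, under a polynomial growth condition alone. For smooth tensor programs, with no restriction on the order of operations, we prove that every joint cumulant of averages has an expansion to all orders. In the Gaussian case the bias of the infinite-width limit is therefore $O(1/n)$, while the fluctuations are asymptotically normal on the scale $n^{-1/2}$.

Our starting point is the theory of exponent of Yamagishi [Y24], which continues [YY23] and was built to expand the law of a Hurst index estimator. There, the explicit polynomial part of a functional is encoded by a weighted graph. The nonlinear part is kept as a random coefficient, about which only uniform moment bounds on its derivatives are used. An exponent, additive over components, bounds the norms, and one follows the graph under contraction of derivatives. We carry this scheme over to random matrices. Since the activation is never expanded in a series, it need not be a polynomial. To pass from bounds to expansions, we prove an exact identity that compares the widths $n$ and $\nu n$ within the class of connected graph functionals.

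Section 2 states the results, and Section 3 recalls some formulas for cumulants. Section 4 develops the exponent. Section 5 proves the theorems, using an estimate deferred to Section 6. Section 7 treats sharpness and an application to training.

Several other ingredients have earlier sources. Grouping the terms of a graph sum by coincidences of indices is standard in random matrix theory [Ma20], and the parity count behind $c_{\rm e}+c_{\rm o}/2$ is in [DG20, AG20]. Graph expansions for networks are also developed in [CHS24]. Derivative bounds like Lemma 6.2 underlie [CL21, GY22]. Section 6.2 uses the Gaussian conditioning of [Bo14, BM11] and an observation akin to the zero stability of [Ya20]. The interpolation in Section 5.3 is of the type introduced by Guerra and Toninelli [GT02], and that in Section 5.5 follows [LP09].

### 1.1 Notations

- We write $[n]=\{1,\dots,n\}$. The $L^p$ norm is $\|\cdot\|_p$, and $\kappa(F_1,\dots,F_r)$ is a joint cumulant.
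- The vectors $\mathbf e_j$ form the standard basis, $\mathbf 1$ is the vector of ones, and $\odot$ is the coordinatewise product. Functions act on vectors coordinatewise.
- We put $\langle y\rangle=n^{-1}\sum_jy_j$ and $M=n^{-1}\mathbf 1\mathbf 1^\top$, so that $My=\langle y\rangle\mathbf 1$.
- A function is *polynomially smooth* if it is $C^\infty$ and it and each of its derivatives have at most polynomial growth.
- Constants may depend on the graph, the program, the inputs and the moments of the weights. They never depend on $n$.

## 2 Main results and strategy

Take finitely many $n\times n$ matrices $W^a=n^{-1/2}\xi^a$ and finitely many initial vectors $u^b\in\mathbb R^n$. A *program vector* is an expression, the same for all $n$, obtained from the $u^b$ by finitely many operations of two kinds:

- **(P1)** $y\mapsto Xy$, where $X$ is $W^a$, $(W^a)^\top$ or $M$;
- **(P2)** $(y^1,\dots,y^r)\mapsto\phi(y^1,\dots,y^r)$, where $r\ge0$ and $\phi$ is polynomially smooth.

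Through $M$, averages can enter later nonlinearities. These are the polynomially smooth tensor programs of [GY22], with deterministic initial scalars. They express, for instance, convolutional, residual and recurrent networks with smooth activations [Ya19].

We allow $\phi$ to depend on a parameter in a compact box. In that case $\phi$ and its derivatives in the vector arguments must be jointly continuous, with polynomial bounds uniform in the parameter. All our estimates are then uniform in the parameter.

**Assumption A.** The entries of all $\xi^a$ and $u^b$ are independent. Within each array they have a common law, which does not depend on $n$ and has all moments. The entries of $\xi^a$ are centered.

**Assumption B.** Assumption A holds, the entries of $\xi^a$ have variance one, and those of $u^b$ are standard normal.

We study (1.2) in two settings.

**Setting I.** Assumption A holds, and $f_k=n^{-1/2}V^\top y^k$ for program vectors $y^1,\dots,y^m$. The vector $V$ is independent of $(\xi^a,u^b)$. Its entries are i.i.d. with a fixed symmetric law having all moments. The vector $\theta$ consists of the entries of all $\xi^a$, $u^b$ and $V$.

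**Setting II.** The network is (1.1), with Gaussian weights and arbitrary inputs. We are given Borel functions $\sigma_0=\sigma,\sigma_1,\sigma_2,\dots$ of polynomial growth. Derivatives are computed by the product and chain rules, with $\sigma_{s+1}$ serving as the derivative of $\sigma_s$.

For a smooth activation one takes $\sigma_s=\sigma^{(s)}$. For ReLU one takes $\sigma_1=1_{(0,\infty)}$ and $\sigma_s=0$ for $s\ge2$, as in automatic differentiation. Some growth condition is needed for (1.3) to make sense: $E[f(x)^2]=\infty$ when $\sigma=\exp$, $L=2$ and $x\ne0$.

**Theorem 1.** *In either setting, for every multigraph $G$ and every $1\le p<\infty$,*
$$
\|T_G\|_p=O(n^{s_G}).
$$
*In particular, the conjecture (1.3) holds.*

**Theorem 2.** *Suppose that Assumption B holds.*

*(i) For any program vectors $y^1,\dots,y^r$, $r\ge1$, there are constants $c_0,c_1,\dots$ such that, for every $N$,*
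$$
n^{r-1}\kappa\big(\langle y^1\rangle,\dots,\langle y^r\rangle\big)=\sum_{j=0}^{N-1}c_jn^{-j/2}+O(n^{-N/2}). \tag{2.1}
$$
*The constant $c_0$ does not depend on the laws of the matrix entries. If their third moments vanish, then $c_1=0$. If these laws are symmetric, then $c_j=0$ for all odd $j$.*

*(ii) In Setting I with standard normal $V$, the sequence $n^{-s_G}E[T_G]$ has an expansion to all orders in powers of $n^{-1/2}$. Only powers of $n^{-1}$ occur if the matrix entries are symmetric.*

**Corollary 3.** *Under Assumption B, let $\mathring y^k=\lim_nE\langle y^k\rangle$. Then $\big(\sqrt n(\langle y^k\rangle-\mathring y^k)\big)_{k\in[r]}$ converges in law, and with all moments, to a possibly degenerate Gaussian vector. Its covariance does not depend on the laws of the matrix entries. Its mean is zero if their third moments vanish.*

The depth, the number of inputs and the length of the program are fixed throughout. Theorem 2 requires smoothness, so it does not cover the training of ReLU networks. We do not claim that the series in (2.1) converges.

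The proofs use sums indexed by the vertices of a graph, with matrix entries on the edges and program vectors on the vertices. A connected graph has order at most $n$, and at most $n^{1/2}$ if it carries an odd number of factors $V$. Contracting derivatives preserves connectedness and this parity, which gives Theorem 1.

For Theorem 2 we deform $\nu$ independent systems of width $n$ into one system of width $\nu n$. Differentiating along the deformation produces connected graphs with one distinguished edge, of size $1/n$. If removing that edge leaves the graph connected, we gain a factor $1/n$ at once. Otherwise the leading term cancels by symmetry, and what remains is a covariance, which is again given by connected graphs. The error thus belongs to the class we started from, and the argument can be iterated.

## 3 Preliminaries

### 3.1 Generating functions

Let $\lambda_1,\dots,\lambda_r$ be commuting indeterminates with $\lambda_l^2=0$, and write $\lambda^I=\prod_{l\in I}\lambda_l$. For random variables $F_l$ with all moments, put $H=\sum_l\lambda_lF_l$. Then $\kappa(F_1,\dots,F_r)$ is the coefficient of $\lambda^{[r]}$ in $\log E[\exp H]$. All these series terminate. Adding one more indeterminate gives, for $B$ with all moments,
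$$
\frac{E[B\exp H]}{E[\exp H]}=\sum_{I\subset[r]}\lambda^I\,\kappa\big(B,(F_l)_{l\in I}\big). \tag{3.1}
$$

### 3.2 Cumulants on Gaussian space

Let $F$ be a polynomially smooth function of a finite-dimensional standard normal vector $g$, and let $g'$ be an independent copy of $g$. Define $\Lambda_0=F$ and
$$
\Lambda_j(g)=\int_0^1\nabla F(g)\cdot E_{g'}\Big[(\nabla\Lambda_{j-1})\big(tg+\sqrt{1-t^2}\,g'\big)\Big]dt . \tag{3.2}
$$
By Mehler's formula, these are the iterated Gamma operators of Malliavin calculus. Nourdin and Peccati [NP10] proved that the cumulant of order $j+1$ of $F$ is
$$
\kappa_{j+1}(F)=j!\,E[\Lambda_j]. \tag{3.3}
$$

### 3.3 Integration by parts for a general law

We need the classical cumulant expansion (see [LP09]) with the following form of the remainder.

**Lemma 3.1.** *Let $\xi$ have all moments and cumulants $\kappa_s$. Let $\psi(x)$ be a polynomially smooth function of $x$ and of a random vector that is independent of $\xi$ and has all moments. Then*
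$$
\Big|E[\xi\psi(\xi)]-\sum_{s=1}^N\frac{\kappa_s}{(s-1)!}E[\psi^{(s-1)}(\xi)]\Big|\le C\sup_{0\le\lambda\le1}\|\psi^{(N)}(\lambda\xi)\|_2 ,
$$
*where $C$ depends only on $N$ and the law of $\xi$.*

*Proof.* The left side vanishes for polynomials in $x$ of degree less than $N$, by the recursion between moments and cumulants. Subtract the Taylor polynomial of degree $N-1$ at zero. The remainder $\rho$ satisfies $|\rho^{(s)}(\xi)|\le|\xi|^{N-s}\int_0^1|\psi^{(N)}(\lambda\xi)|\,d\lambda$ for $s<N$. Now apply the Cauchy–Schwarz inequality. ∎

## 4 Theory of exponent for wide networks

### 4.1 Weighted graphs and their functionals

A *weighted graph* $\Gamma$ is a finite directed multigraph, with loops allowed, together with the following data.

- Each edge $e$, directed from $e_-$ to $e_+$, has a label $X^e$, which is either $M$ or one of the $W^a$.
- Each vertex $v$ has a label $y^v$ and a weight $q(v)\in\mathbb Z_{\ge0}$.

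In Setting I a vertex label is any program vector. In Setting II we put $W^l=n^{-1/2}\xi^l$, and a vertex label is a constant multiple of a coordinatewise product of vectors $\sigma_s(h^l(x_k))$. In both settings, labels do not involve $V$.

With $\mathcal V$ the vertex set, the *functional* of $\Gamma$ is
$$
S(\Gamma)=\sum_{i\in[n]^{\mathcal V}}\ \prod_{v}V_{i_v}^{q(v)}\,y^v_{i_v}\ \prod_eX^e_{i_{e_-}i_{e_+}} .
$$
A transpose is represented by reversing an edge. Disjoint unions of graphs correspond to products of functionals.

For a component $C$, let $\bar q(C)=\sum_{v\in C}q(v)$. We define the *exponent* by
$$
\operatorname{ex}(C)=\begin{cases}1&\text{if }\bar q(C)\text{ is even},\\ 1/2&\text{if }\bar q(C)\text{ is odd},\end{cases}
\qquad \operatorname{ex}(\Gamma)=\sum_C\operatorname{ex}(C).
$$

### 4.2 Estimates of the expectation and norms

For $i\in[n]^{\mathcal V}$, let $d(i)$ be the number of distinct triples $(a,i_{e_-},i_{e_+})$ among the edges with $X^e=W^a$. Thus $d(i)$ counts the different random matrix entries in the term indexed by $i$. Although the vertex labels depend on the matrices, each of these entries costs a full factor $1/n$ in expectation.

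**Lemma 4.1.** *In either setting, for each weighted graph there is a constant $C$ such that, for all $n$ and $i$,*
$$
\Big|E\Big[\prod_vy^v_{i_v}\prod_{e:X^e\ne M}X^e_{i_{e_-}i_{e_+}}\Big]\Big|\le Cn^{-d(i)} .
$$

The proof is in Section 6 and uses nothing from Sections 4 and 5 except the definitions.

**Proposition 4.2.** *In either setting, $\|S(\Gamma)\|_p=O(n^{\operatorname{ex}(\Gamma)})$ for every $1\le p<\infty$.*

*Proof.* We first bound the expectation. Group the indices $i$ by the partition of $\mathcal V$ into the level sets of $i$. Fix a partition with $k$ classes; it corresponds to at most $n^k$ indices. Let $\Gamma'$ be the graph obtained by identifying the vertices in each class, and let $c$ be its number of components.

A spanning forest of $\Gamma'$ has $k-c$ edges, which join different pairs of classes. Those not labelled $M$ therefore represent different matrix entries. Hence
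$$
d(i)+\#\{e:X^e=M\}\ge k-c .
$$
Each edge labelled $M$ contributes $1/n$. By Lemma 4.1 and the independence of $V$, each term has expectation $O(n^{-(k-c)})$. The partition thus contributes $O(n^c)$.

Since the entries of $V$ are independent and symmetric, the contribution is zero unless every class has even total weight. In that case each component of $\Gamma'$ is the image of a union of components of $\Gamma$ with even total weight. Such a union contains an even component or at least two odd ones, so its exponents add up to at least one. Therefore $c\le\operatorname{ex}(\Gamma)$, and $E[S(\Gamma)]=O(n^{\operatorname{ex}(\Gamma)})$.

For an even integer $p$, apply this bound to the disjoint union of $p$ copies of $\Gamma$. Its functional is $S(\Gamma)^p$ and its exponent is $p\operatorname{ex}(\Gamma)$. ∎

### 4.3 Change of graphs under differentiation and contraction

This subsection is algebraic. We regard $W^a$, $M$, $u^b$ and $V$ as free variables of any common dimension. In Setting II the $u^b$ are the columns of $U$.

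A *marked graph* may also have edges labelled by constant matrices $Z$, and vertices carrying extra factors $z_{i_v}$ with constant vectors $z$. We call these $Z$ and $z$ *marks*. In the next lemma, the resulting graphs and coefficients do not depend on the dimension or on the values of the marks.

**Lemma 4.3.**

*(i) Differentiation. Let $D$ be the derivative with respect to one of the arrays $W^a,M,u^b,V$ in a constant direction. If $\Gamma$ is a connected marked graph, then $DS(\Gamma)$ is a finite linear combination of functionals of connected marked graphs. Each has the marks of $\Gamma$ and exactly one new mark, the direction. The total weight drops by one if the array is $V$, and is otherwise unchanged.*

*(ii) Substitution. In a smooth program, replace each $W^a$ by a linear combination of matrices and each $u^b$ by a linear combination of initial vectors, with coefficients continuous in a parameter. Then $S(\Gamma)$ becomes a linear combination of functionals with the same underlying graph, weights and marks.*

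*(iii) Gluing. Give several vector marks the common value $\mathbf e_j$ and sum over $j$. This identifies their vertices and erases these marks. Give several edge marks the common value $\mathbf e_j\mathbf e_k^\top$, multiply by $Q_{jk}$, and sum over $j,k$. This identifies their tails, identifies their heads, and replaces them by one edge labelled $Q$. In both cases the components carrying these marks merge into a single component, and the total weight is unchanged.*

*Proof.* (i) Let $y$ be a program vector. We claim that $(Dy)_j$ is a finite, possibly empty, sum of functionals of rooted paths. In each path the index of the root is fixed at $j$, all weights are zero, and the direction occurs exactly once. This is clear for an initial vector. It is preserved by (P1) and (P2), because
$$
D(Xy)=(DX)y+X\,Dy,\qquad D\phi(y^1,\dots,y^r)=\sum_l(\partial_l\phi)(y^1,\dots,y^r)\odot Dy^l .
$$
Now apply the product rule to $S(\Gamma)$. A derivative of an edge label is zero or replaces that label by the direction. A derivative of $V_{i_v}^{q}$ is zero or equals $qV_{i_v}^{q-1}z_{i_v}$. A derivative of $y^v$ attaches a rooted path at $v$ in place of that label. Each operation preserves connectedness.

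Only the product and chain rules were used. The argument therefore also applies in Setting II, where it produces labels of the prescribed form.

(ii) By induction over (P1) and (P2), program vectors remain program vectors. The edge labels are expanded by multilinearity.

(iii) Use the identities
$$
\sum_j\prod_{l=1}^s(\mathbf e_j)_{i_l}=1_{\{i_1=\dots=i_s\}},\qquad
\sum_{j,k}Q_{jk}\prod_{l=1}^s(\mathbf e_j\mathbf e_k^\top)_{i_li'_l}=Q_{i_1i'_1}1_{\{i_1=\dots=i_s,\ i'_1=\dots=i'_s\}} .
$$
At identified vertices, labels multiply and weights add. The remaining edge $Q$ preserves every connection made by the edges it replaces. ∎

## 5 Proofs of the main results

### 5.1 Proof of Theorem 1

The function $\sqrt nf_k$ is the functional of a single vertex of weight one. Split the sum (1.2) according to the array to which each $\theta_{\mu_e}$ belongs. This gives a number of terms independent of $n$. By Lemma 4.3(i), each differentiated factor is a linear combination of functionals of connected marked graphs.

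An edge of $G$ assigned to $u^b$ or $V$ glues two vertices. For an edge assigned to $\xi^a$, we have
$$
\sum_{j,k}\frac{\partial}{\partial\xi^a_{jk}}\otimes\frac{\partial}{\partial\xi^a_{jk}}
=\sum_{j,k}M_{jk}\,\frac{\partial}{\partial W^a_{jk}}\otimes\frac{\partial}{\partial W^a_{jk}}, \tag{5.1}
$$
so it glues two marked edges into one edge labelled $M$. Each edge assigned to $V$ lowers the total weight by two. Consequently
$$
T_G=n^{-m/2}\prod_{C}S_C , \tag{5.2}
$$
where $C$ runs over the components of $G$. Each $S_C$ is a fixed linear combination of functionals of connected graphs whose total weight has the parity of the number of vertices of $C$. Proposition 4.2 and Hölder's inequality give $\|T_G\|_p=O(n^{-m/2+c_{\rm e}+c_{\rm o}/2})$. ∎

### 5.2 Cumulants in the Gaussian case

From here on all programs are smooth. Let $\mathcal G$ be the space of finite sums of functionals of connected weighted graphs with $q=0$. Any finite number of matrices, initial vectors and parameters is allowed. Coefficients that are continuous in the parameters can be absorbed into a vertex label. By Proposition 4.2,
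$$
\|S\|_p=O(n)\qquad(S\in\mathcal G). \tag{5.3}
$$
In Sections 5.2–5.4, all entries of $\xi^a$ and $u^b$ are standard normal.

**Lemma 5.1.** *For $S_1,\dots,S_r\in\mathcal G$ there is $S'\in\mathcal G$, with additional parameters $t\in[0,1]^{r-1}$, such that for all $n$*
$$
\kappa(S_1,\dots,S_r)=\int_{[0,1]^{r-1}}E[S']\,dt .
$$

*Proof.* By polarization we may take $S_1=\dots=S_r=F$. Let $g$ be the vector of all entries of $\xi^a$ and $u^b$, and let $g^1,g^2,\dots$ be independent copies of $g$. Put $H_0=F$ and
$$
H_j(g,g^1,\dots,g^j)=\nabla F(g)\cdot(\nabla_gH_{j-1})\Big(t_jg+\sqrt{1-t_j^2}\,g^j,\ g^1,\dots,g^{j-1}\Big).
$$
By induction in (3.2), $\Lambda_j=\int E[H_j\mid g]\,dt_1\cdots dt_j$.

The function $H_j$ is obtained by differentiating $F$ and $H_{j-1}$, substituting in the second factor, and gluing the two marks, with (5.1) for matrix entries. By Lemma 4.3, $H_j\in\mathcal G$ for all $j$. Formula (3.3) gives the claim with $S'=(r-1)!\,H_{r-1}$. ∎

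### 5.3 Comparison of two widths

Write $S^{(n)}$ for $S$ evaluated at width $n$. Let $\mathcal C$ be the set of sequences
$$
\mathsf a(n)=\frac1n\int_{[0,1]^k}E[S^{(n)}]\,d\tau,\qquad S\in\mathcal G,\quad k\ge0,
$$
where $\tau$ consists of parameters of $S$. If other parameters remain, we regard $\mathsf a(n)$ as a continuous function of them, with the supremum norm. Since dummy parameters can be added, $\mathcal C$ is a linear space. Its elements are bounded by (5.3).

**Proposition 5.2.** *For every $\mathsf a\in\mathcal C$ and every integer $\nu\ge2$, there is $\mathsf b\in\mathcal C$ such that*
$$
\mathsf a(\nu n)-\mathsf a(n)=\frac{\mathsf b(n)}n\qquad\text{for all }n\ge1. \tag{5.4}
$$

*Proof.* It suffices to treat $S=S(\Gamma)$ with $\Gamma$ connected, and to integrate over $\tau$ at the end.

*Step 1: interpolation.* For $t\in[0,1]$ and $\alpha,\beta\in[\nu]$, put
$$
P_{\alpha\beta}(t)=(1-t)1_{\{\alpha=\beta\}}+t/\nu .
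$$
Its derivative $\dot P$ is constant, and $\sum_\alpha\dot P_{\alpha\beta}=0$. Take independent Gaussian matrices $W^{a,\alpha,\beta}$ and initial vectors $u^{b,\alpha}$ of width $n$. On the index set $[\nu]\times[n]$, define the block arrays
$$
W^a(t)=\Big(\sqrt{P_{\alpha\beta}(t)}\,W^{a,\alpha,\beta}\Big)_{\alpha,\beta},\qquad
M(t)=\big(P_{\alpha\beta}(t)M\big)_{\alpha,\beta},\qquad u^b=(u^{b,\alpha})_\alpha .
$$
The entries of $M(t)$ are the variances of the entries of $W^a(t)$. Let $S(t)$ be $S$ evaluated at these arrays, both on the edges and inside the vertex labels.

At $t=1$ this is the system of width $\nu n$. At $t=0$ all matrices are block diagonal. As $\Gamma$ is connected, $S(0)$ is then a sum of $\nu$ copies of $S^{(n)}$. The function $E[S(t)]$ is continuous on $[0,1]$, and
$$
E[S(1)]-E[S(0)]=E[S^{(\nu n)}]-\nu E[S^{(n)}]. \tag{5.5}
$$

*Step 2: reduction to width $n$.* Each block of a program vector of the interpolated system is a program vector of width $n$ with parameter $t$. This follows by induction from
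$$
(W^a(t)y)^{(\alpha)}=\sum_\beta\sqrt{P_{\alpha\beta}}\,W^{a,\alpha,\beta}y^{(\beta)},\qquad
(M(t)y)^{(\alpha)}=\sum_\beta P_{\alpha\beta}My^{(\beta)},
$$
and the analogous formula for the transpose.

Now take any connected graph functional of the interpolated system and prescribe the block of each vertex. What remains is a functional of width $n$ with the same underlying graph, multiplied by a continuous function of $t$. By summation, prescribing the blocks of only some vertices also gives an element of $\mathcal G$.

*Step 3: differentiation.* For $0<t<1$, Gaussian integration by parts gives
$$
\frac d{dt}E[S(t)]=E\Big[\frac12\sum_a\sum_{J,J'}\dot M_{JJ'}\frac{\partial^2S}{\partial(W^a_{JJ'})^2}+\sum_{J,J'}\dot M_{JJ'}\frac{\partial S}{\partial M_{JJ'}}\Big],
$$
where $J,J'\in[\nu]\times[n]$ and the derivatives are evaluated at the interpolated arrays. By Lemma 4.3(i) and (iii), the expression in brackets is a fixed linear combination of functionals of connected graphs $\Gamma'$. Each has exactly one edge $e$ labelled $\dot M$. This edge has the value $\dot P_{\alpha\beta}/n$ when its endpoints lie in the blocks $\alpha$ and $\beta$.

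Suppose first that removing $e$ leaves $\Gamma'$ connected. Prescribing the blocks of the endpoints of $e$ and using Step 2, we find $S(\Gamma')\in n^{-1}\mathcal G$.

Otherwise, removing $e$ leaves two connected graphs, and
$$
S(\Gamma')=\frac1n\sum_{\alpha,\beta}\dot P_{\alpha\beta}A_\alpha B_\beta .
$$
Here $A_\alpha$ is the functional of the graph containing $e_-$, with $e_-$ restricted to block $\alpha$, and $B_\beta$ is defined likewise from $e_+$. Both belong to $\mathcal G$ by Step 2.

A permutation of the blocks fixes $M(t)$ and preserves the joint law of the other arrays. Operations (P1) and (P2) commute with simultaneous permutations of all indices. Hence $E[A_\alpha]$ does not depend on $\alpha$, and $\sum_{\alpha,\beta}\dot P_{\alpha\beta}E[A_\alpha]E[B_\beta]=0$. Therefore
$$
E[S(\Gamma')]=\frac1n\sum_{\alpha,\beta}\dot P_{\alpha\beta}\,\kappa(A_\alpha,B_\beta).
$$
By Lemma 5.1, this is $1/n$ times an integral of the expectation of an element of $\mathcal G$.

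*Step 4: conclusion.* Integrating over $t$ and using (5.5), we obtain $S'\in\mathcal G$ with
$$
E[S^{(\nu n)}]-\nu E[S^{(n)}]=\frac1n\int_{[0,1]^2}E[S'^{(n)}]\,dt\,dt' .
$$
Divide by $\nu n$ and integrate over $\tau$ to get (5.4). ∎

### 5.4 Expansion in the Gaussian case

**Proposition 5.3.** *Every $\mathsf a\in\mathcal C$ has an asymptotic expansion to all orders in nonnegative powers of $1/n$.*

*Proof.* Let $\mathsf b$ be given by (5.4) with $\nu=2$. Since $\mathsf b$ is bounded, $\mathsf a(2^kn)$ converges as $k\to\infty$ for each fixed $n$. For $n\ge2$, apply (5.4) at width $2^k$ with $\nu=n$. It shows that $\mathsf a(2^kn)-\mathsf a(2^k)\to0$. The limit $c_0$ is thus the same for all $n$, and
$$
\mathsf a(n)=c_0-\sum_{k\ge0}\frac{\mathsf b(2^kn)}{2^kn}. \tag{5.6}
$$
We show by induction on $N$ that every element of $\mathcal C$ is a polynomial in $1/n$ up to $O(n^{-N})$. The case $N=0$ is boundedness. If $\mathsf b(n)=\sum_{j<N}\beta_jn^{-j}+O(n^{-N})$, then (5.6) gives
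$$
\mathsf a(n)=c_0-\sum_{j<N}\frac{\beta_j}{1-2^{-j-1}}\,n^{-j-1}+O(n^{-N-1}),
$$
which completes the induction. ∎

### 5.5 Proof of Theorem 2 and Corollary 3

Fix the finitely many laws of the matrix entries. Consider all programs satisfying Assumption B whose matrices have entries with these laws or with the standard normal law. Let $\mathcal K_r$ be the linear span of the sequences
$$
\frac1n\int_{[0,1]^k}\kappa(S_1,\dots,S_{r'})\,d\tau,\qquad 1\le r'\le r,\quad S_l\in\mathcal G .
$$
By (5.3), every element of $\mathcal K_r$ is $O(n^{r-1})$. For $\mathsf a\in\mathcal K_r$, fix such a representation, and let $\mathsf a^{\rm G}$ be obtained by making all matrices Gaussian. Lemma 5.1 shows that $\mathsf a^{\rm G}\in\mathcal C$.

**Lemma 5.4.** *For $\mathsf a\in\mathcal K_r$ there are a number $\gamma$ and sequences $\mathsf b_3,\mathsf b_4,\ldots\in\mathcal K_r$ such that, for every $N\ge3$,*
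$$
\mathsf a(n)=\mathsf a^{\rm G}(n)+\sum_{s=3}^Nn^{1-s/2}\,\mathsf b_s(n)+O(n^{\gamma-N/2}). \tag{5.7}
$$
*Moreover, $\mathsf b_s=0$ if the cumulants of order $s$ of all matrix entries vanish.*

*Proof.* It suffices to treat one cumulant, whose order we again call $r$. Put $W^a(t)=\sqrt t\,W^a+\sqrt{1-t}\,\widetilde W^a$, where the $\widetilde W^a$ are independent Gaussian matrices with entries of variance $1/n$. Write $E_t$ and $\kappa_t$ for expectations and cumulants of functionals evaluated at $W^a(t)$. Let $\partial_{a,jk}=\partial/\partial W^a_{jk}$, and let $\kappa_{a,s}$ be the cumulant of order $s$ of $\xi^a_{11}$.

Let $\Phi$ be a product of some of $S_1,\dots,S_r$. Differentiate $E_t[\Phi]$ in $t$. Apply Lemma 3.1 to each $\xi^a_{jk}$, and Gaussian integration by parts to each entry of $\widetilde W^a$. The terms of order two cancel, leaving
$$
\frac d{dt}E_t[\Phi]=\sum_a\sum_{s=3}^N\frac{\kappa_{a,s}\,t^{s/2-1}}{2(s-1)!\,n^{s/2}}\sum_{j,k}E_t[\partial_{a,jk}^s\Phi]+O(n^{\gamma_0-N/2}) \tag{5.8}
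$$
uniformly in $t\in(0,1)$, with $\gamma_0$ independent of $N$.

To justify the remainder, let $v$ bound the number of vertices of the graphs in $\Phi$. By Lemma 6.2 below, each summand of a graph functional has derivatives of order $N+1$ that are bounded in $L^2$. This remains true when one entry $\xi^a_{jk}$ is multiplied by a number in $[0,1]$. Hence $\|\partial^{N+1}_{a,jk}\Phi\|_2=O(n^v)$ at all arguments required by Lemma 3.1. The $O(n^2)$ remainders add up to $O(n^{v+2-(N+1)/2})$.

Now let $H=\sum_l\lambda_lS_l$, as in Section 3.1. The chain rule gives
$$
\frac1n\sum_{j,k}\partial_{a,jk}^s\exp H=\sum_{\emptyset\ne I\subset[r]}\lambda^IB_{a,s,I}\,\exp H .
$$
Here $B_{a,s,I}$ is a linear combination of the sums
$$
\sum_{j,k}M_{jk}\prod_{l\in I}\partial_{a,jk}^{s_l}S_l,\qquad s_l\ge1,\quad\sum_{l\in I}s_l=s .
$$
Every factor carries at least one mark, so $B_{a,s,I}\in\mathcal G$ by Lemma 4.3.

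Apply (5.8) to the coefficients of $\exp H$, and divide by $E_t[\exp H]$. The coefficients of the inverse of $E_t[\exp H]$ are $O(n^r)$. Taking the coefficient of $\lambda^{[r]}$ and using (3.1), we get
$$
\frac d{dt}\kappa_t(S_1,\dots,S_r)=\sum_a\sum_{s=3}^N\frac{\kappa_{a,s}\,t^{s/2-1}}{2(s-1)!}\,n^{1-s/2}\sum_{I\ne\emptyset}\kappa_t\big(B_{a,s,I},(S_l)_{l\notin I}\big)+O(n^{\gamma_0+r-N/2}).
$$
The cumulants on the right have order at most $r$. By Lemma 4.3(ii), their arguments are elements of $\mathcal G$ built from the $W^a$ and $\widetilde W^a$. Integrating over $t$ and $\tau$ and dividing by $n$ gives (5.7). ∎

*Proof of Theorem 2.* We claim that, for each $j\ge0$, every element of $\mathcal K_r$ is a polynomial in $n^{-1/2}$ up to $O(n^{r-1-j/2})$. For $j=0$ the zero polynomial will do. Assume the claim for $j$, and use (5.7) with $N$ large. Proposition 5.3 expands $\mathsf a^{\rm G}$. Each $\mathsf b_s$ is covered by the induction hypothesis and is multiplied by a positive power of $n^{-1/2}$. This proves the claim for $j+1$.

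Thus every element of $\mathcal K_r$ has an expansion to all orders, and in particular is bounded. Now (5.7) gives $\mathsf a-\mathsf a^{\rm G}=O(n^{-1/2})$, which improves to $O(n^{-1})$ when the third moments vanish. For symmetric laws only even $s$ occur in (5.7), and the same induction produces polynomials in $n^{-1}$. Part (i) follows by taking $S_l=n\langle y^l\rangle$, the functional of a single vertex.

For (ii), count $V$ among the initial vectors, so that each $S_C$ in (5.2) belongs to $\mathcal G$. Write $E[\prod_CS_C]$ as a sum of products of cumulants. This expands $n^{-s_G}E[T_G]$ in integer powers of $n^{-1/2}$, and Theorem 1 excludes growing terms. If $m$ is odd, then $E[T_G]=0$ by the symmetry of $V$. If $m$ is even, then $s_G+m/2$ is an integer, so only integer powers of $n^{-1}$ occur in the symmetric case. ∎

*Proof of Corollary 3.* By (2.1), the mean of $\sqrt n(\langle y^k\rangle-\mathring y^k)$ tends to the coefficient $c_1$ of $E\langle y^k\rangle$. The covariances tend to the coefficients $c_0$ of the second cumulants. Joint cumulants of order $s\ge3$ are $O(n^{1-s/2})$. The method of moments completes the proof. ∎

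## 6 Technical lemmas

### 6.1 Stability of the class of random coefficients

Fix finite constants $\mu_p$, $p\ge1$. Let $\mathcal L$ be the set of joint laws, at all widths, under which the entries of $\xi^a$ and $u^b$ are independent, their $L^p$ norms are at most $\mu_p$, and the entries of $\xi^a$ are centered. The entries need not be identically distributed. Thus $\mathcal L$ is stable under multiplying individual entries by numbers in $[0,1]$.

Consider a family of polynomially smooth functions $A$ of the arrays $(W^a,u^b)$, possibly of different widths. We call it *admissible* if, for all $s\ge0$ and $p\ge1$,
$$
\sup\|\partial_{w_1}\cdots\partial_{w_s}A\|_p<\infty .
$$
The supremum runs over the members of the family, the entries $w_1,\dots,w_s$ of the matrices $W^a$, and the laws in $\mathcal L$. This is the counterpart of the class of random coefficients in [Y24].

The matrix entries themselves form an admissible family. By the chain rule and Hölder's inequality, admissibility is preserved by derivatives of a fixed order and by polynomially smooth functions of finitely many admissible families. In particular it is preserved by products.

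**Lemma 6.1.** *Fix an admissible family and integers $k_1,\dots,k_d\ge1$. Uniformly over its members $A$, over distinct matrix entries $w_1,\dots,w_d$, and over $\mathcal L$,*
$$
\big|E[A\,w_1^{k_1}\cdots w_d^{k_d}]\big|\le Cn^{-d}.
$$

*Proof.* Order the entries so that $k_l=1$ exactly for $l\le s$. Put $\Delta_lA=A-A|_{w_l=0}$. For $l\le s$, a term of $A$ that does not depend on $w_l$ contributes nothing, because $w_l$ is centered and independent of the other variables. We may therefore replace $A$ by
$$
\Delta_1\cdots\Delta_sA=w_1\cdots w_s\int_{[0,1]^s}(\partial_{w_1}\cdots\partial_{w_s}A)(\lambda_1w_1,\dots,\lambda_sw_s)\,d\lambda ,
$$
where the other arguments are unchanged. The integral is bounded in $L^2$, since the rescaled laws belong to $\mathcal L$. By the Cauchy–Schwarz inequality, the expectation is at most $C\|\prod_lw_l^{\max(k_l,2)}\|_2=O(n^{-d})$ in absolute value. ∎

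**Lemma 6.2.** *The coordinates of a program vector, over all widths and parameter values, form an admissible family.*

*Proof.* We use induction over the program. Initial vectors and (P2) are covered by the remarks above, and multiplication by $M$ is covered by Minkowski's inequality.

Let $y$ be admissible, let $W=W^a$, and let $\partial$ be a derivative of order $s$ in the matrix entries. Then $\partial(Wy)_j$ equals $\sum_kW_{jk}\,\partial y_k$ plus at most $s$ terms, each a derivative of order $s-1$ of one coordinate of $y$. These extra terms are bounded in every $L^p$. For an even integer $p$, Lemma 6.1 gives
$$
E\Big(\sum_kW_{jk}\,\partial y_k\Big)^p=\sum_{k_1,\dots,k_p}E\Big[\prod_{l=1}^p\partial y_{k_l}\prod_{l=1}^pW_{jk_l}\Big]\le C\sum_{k_1,\dots,k_p}n^{-\#\{k_1,\dots,k_p\}}\le C' .
$$
The transpose is treated in the same way. ∎

*Proof of Lemma 4.1 in Setting I.* By Lemma 6.2, the products $\prod_vy^v_{i_v}$ form an admissible family. Apply Lemma 6.1 to each of the finitely many patterns of repeated entries. ∎

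### 6.2 Activations without smoothness

We work in Setting II. Let $h^l_j=(h^l_j(x_k))_{k\in[m]}$ and $a^l_j=\sigma(h^l_j)$, both in $\mathbb R^m$. Define
$$
\widehat K^0=K^0=(x_k\cdot x_{k'})_{k,k'},\qquad \widehat K^l=\frac1n\sum_ja^l_j(a^l_j)^\top,\qquad K^l=\Psi(K^{l-1}),
$$
where $\Psi(K)=E[\sigma(Z)\sigma(Z)^\top]$ for $Z\sim N(0,K)$. Given the preceding layers, the vectors $h^l_j$, $j\in[n]$, are i.i.d. with law $N(0,\widehat K^{l-1})$. By induction on $l$, all moments of $h^l_j$ and $\sigma_s(h^l_j)$ are bounded uniformly in $n$ and $j$.

The matrices $K^l$ may be singular. Let $R_l$ be the range of $K^l$. Choose $\delta>0$ such that every nonzero eigenvalue of $K^0,\dots,K^{L-1}$ is at least $2\delta$. Let $\mathcal B_l$ be the compact convex set of symmetric matrices $K$ with range contained in $R_l$ and $\|K-K^l\|_{\rm op}\le\delta$. Each $K\in\mathcal B_l$ has range exactly $R_l$, and its pseudoinverse satisfies $\|K^+\|_{\rm op}\le1/\delta$. Put
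$$
\Omega_l=\{\widehat K^{l'}\in\mathcal B_{l'}\text{ for all }l'\le l\}.
$$

**Lemma 6.3.** *For $l\le L-1$ and every $N$, we have $P(\Omega_l^c)=O(n^{-N})$.*

*Proof.* The event $\Omega_0$ is certain. Let $l\ge1$ and $Z\sim N(0,K^{l-1})$. If $c\perp R_l$, then $E(c\cdot\sigma(Z))^2=c^\top K^lc=0$. Thus $\sigma(Z)\in R_l$ almost surely. On $\Omega_{l-1}$ the laws $N(0,\widehat K^{l-1})$ and $N(0,K^{l-1})$ are equivalent. Hence, almost surely on that event, the range of $\widehat K^l$ is contained in $R_l$.

The map $\Psi$ is Lipschitz on $\mathcal B_{l-1}$. To see this, write it as an integral against the Gaussian density on $R_{l-1}$ and differentiate the density in $K$. Only the polynomial growth of $\sigma$ is needed, and the case $R_{l-1}=\{0\}$ is trivial. Now write
$$
\widehat K^l-K^l=\big(\widehat K^l-\Psi(\widehat K^{l-1})\big)+\big(\Psi(\widehat K^{l-1})-\Psi(K^{l-1})\big).
$$
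The first term is an average of conditionally independent centered variables with bounded moments. It is $O(n^{-1/2})$ in every $L^p$, by the Marcinkiewicz–Zygmund inequality. The Lipschitz bound and induction on $l$ then give
$$
\big\|(\widehat K^l-K^l)1_{\Omega_{l-1}}\big\|_p=O(n^{-1/2}).
$$
By Markov's inequality, $P(\Omega_{l-1}\setminus\Omega_l)=O(n^{-p/2})$ for every $p$. Summing over the layers proves the lemma. ∎

*Proof of Lemma 4.1 in Setting II.* Let $\mathcal F$ be generated by all the $h^l_j$. The vertex labels and the event $\Omega_{L-1}$ are $\mathcal F$-measurable. Let $\Pi^l$ be the orthogonal projection of $\mathbb R^n$ onto the span of the vectors $\sigma(h^l(x_k))$, $k\in[m]$. Its entries are $\Pi^l_{jk}=n^{-1}(a^l_j)^\top(\widehat K^l)^+a^l_k$.

Take independent copies $\widetilde W^l$ of the matrices, and replace $W^l$ by $W^l\Pi^l+\widetilde W^l(I-\Pi^l)$. Given $U$ and all matrices of smaller index, the new matrix has i.i.d. $N(0,1/n)$ entries. The replacement therefore preserves the joint law of the weights. It also leaves every preactivation unchanged. It follows that, given $\mathcal F$, the rows of all the matrices are independent Gaussian vectors, with
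$$
E[W^l_{jk}\mid\mathcal F]=\frac1n(h^{l+1}_j)^\top(\widehat K^l)^+a^l_k,\qquad
\operatorname{Cov}(W^l_{jk},W^l_{jk'}\mid\mathcal F)=\frac1n\big(1_{\{k=k'\}}-\Pi^l_{kk'}\big).
$$

Fix $i$. Let $\Xi$ be $1$ plus the sum of $|h^{l+1}_j|^2+|a^l_k|^2$ over the entries $W^l_{jk}$ occurring in the product. All moments of $\Xi$ are bounded uniformly in $n$ and $i$. On $\Omega_{L-1}$, the conditional mean and variance of each of these entries are at most $C\Xi/n$ in absolute value. The conditional covariance of two distinct entries is at most $C\Xi/n^2$ in absolute value.

By Isserlis' formula, the conditional expectation of the product of the entries is a finite sum of products of means and covariances. Each factor supplies $1/n$ for each distinct entry it involves, and each of the $d(i)$ entries is involved in some factor. On $\Omega_{L-1}$, the conditional expectation is thus bounded by $C\Xi^kn^{-d(i)}$, where $k$ is the number of edges. Multiplying by the vertex labels and using Hölder's inequality gives the required bound on this event.

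The complement contributes $O(n^{-N})$ for every $N$, by Lemma 6.3 and the Cauchy–Schwarz inequality. ∎

## 7 Examples

### 7.1 Sharpness of the orders

The exponent $s_G$ is attained for every $G$ with $m$ even, at every depth. Take all inputs equal to $1\in\mathbb R$ and $\sigma(z)=1+z+\dots+z^D$, where $D$ is the maximal degree of $G$. Then $T_G$ is a polynomial in $\theta$ with nonnegative coefficients. Every monomial has nonnegative expectation, so discarding terms gives a lower bound.

Keep only the derivatives in the weights feeding the last hidden layer, and then only the monomials in $V$ alone. Since $\sigma(0)=1$ and $\sigma^{(s)}(0)\ge1$ for $s\le D$, we get
$$
E[T_G]\ge n^{-m/2}E\Big[\prod_C\sum_jV_j^{|C|}\Big]\ge n^{s_G}.
$$
For the last inequality, pair the odd components and keep the terms in which paired components have the same index.

The orders of the bias in Theorem 2 are also attained. Let $W$ be Gaussian and $Z\sim N(0,1)$. Conditioning on $W\mathbf 1$ gives
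$$
E\big\langle(W^\top\phi(W\mathbf 1))^2\big\rangle=(E[Z\phi(Z)])^2+E[\phi(Z)^2]+\frac{\operatorname{Var}(Z\phi(Z))-E[\phi(Z)^2]}n .
$$
For a general law, $E\langle(W\mathbf 1)^3\rangle=n^{-1/2}E[\xi_{11}^3]$. Half-integer powers therefore cannot be removed from (2.1).

### 7.2 Training in the maximal update parametrization

Take (1.1) with a polynomially smooth activation and with the output rescaled to $f(x)=\langle V\odot\sigma(h^L(x))\rangle$. Let the loss be $\ell(f(x_1),\dots,f(x_m))$, with $\ell$ polynomially smooth. Run a fixed number of gradient steps, with step size $\eta n$ for $U$ and $V$ and step size $\eta$ for $W^l=n^{-1/2}\xi^l$. This is the maximal update parametrization of [YH21]. Let $\mathcal R_n(\eta)$ be the final loss, for $\eta$ in a compact interval.

**Proposition 7.1.** *Uniformly in $\eta$, the expected loss has an expansion to all orders,*
$$
E[\mathcal R_n(\eta)]\sim\mathcal R_\infty(\eta)+\frac{r_1(\eta)}n+\frac{r_2(\eta)}{n^2}+\cdots .
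$$
*For each $\eta$, $\sqrt n(\mathcal R_n(\eta)-\mathcal R_\infty(\eta))$ has a centered Gaussian limit, and $\mathcal R_\infty$ is of class $C^2$. Suppose that $\mathcal R_\infty$ has a unique minimizer $\eta_*$, that $\eta_*$ is interior, and that $\mathcal R_\infty''(\eta_*)>0$. Then any minimizers $\eta_n$ of $E[\mathcal R_n]$ satisfy $\eta_n=\eta_*+O(1/n)$.*

*Proof.* Put $\delta^L=V\odot\sigma'(h^L)$ and $\delta^l=\sigma'(h^l)\odot(W^l)^\top\delta^{l+1}$. One step changes $V$, $U$ and $W^l$ by
$$
-\eta\sum_k\partial_k\ell\;\sigma(h^L(x_k)),\qquad
-\eta\sum_k\partial_k\ell\;\delta^1(x_k)x_k^\top,\qquad
-\frac\eta n\sum_k\partial_k\ell\;\delta^{l+1}(x_k)\sigma(h^l(x_k))^\top .
$$
A matrix $n^{-1}yz^\top$ acts by $w\mapsto y\odot M(z\odot w)$. By induction over the steps, all vectors computed in training are program vectors, with the initial $V$ and the columns of the initial $U$ as initial vectors. So are their derivatives in $\eta$, by the chain rule.

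Thus $\mathcal R_n$, $\mathcal R_n'$ and $\mathcal R_n''$ are averages of program vectors. Theorem 2 and Corollary 3 give the expansion and the Gaussian limit. They also show that $E[\mathcal R_n]$ converges to $\mathcal R_\infty$ in $C^2$ at rate $1/n$. Hence $\eta_n\to\eta_*$. For large $n$ the point $\eta_n$ is a critical point of $E[\mathcal R_n]$, so $\mathcal R_\infty'(\eta_n)=O(1/n)$. The last claim follows from $\mathcal R_\infty''(\eta_*)>0$. ∎

Hayou [H25] proved convergence of the optimal learning rate for deep linear networks, and [WB+26] applies its central limit theorem to the training of networks with polynomial activations. Proposition 7.1 covers deep tanh, softplus and GELU networks for any fixed number of steps.

## References

- [AD20] A. Andreassen, E. Dyer. Asymptotics of wide convolutional neural networks. arXiv:2008.08675.
- [AG20] K. Aitken, G. Gur-Ari. On the asymptotics of wide networks with polynomial activations. arXiv:2006.06687.
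- [AMT26] A. Agazzi, E. Mosig García, D. Trevisan. Quantitative Gaussian-process limits of tensor programs. arXiv:2607.06290.
- [BM11] M. Bayati, A. Montanari. The dynamics of message passing on dense graphs, with applications to compressed sensing. *IEEE Trans. Inform. Theory* 57 (2011).
- [Bo14] E. Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington–Kirkpatrick model. *Comm. Math. Phys.* 325 (2014).
- [BP23] B. Bordelon, C. Pehlevan. Dynamics of finite width kernel and prediction fluctuations in mean field neural networks. *NeurIPS* (2023).
- [CHS24] N. Muça Cirone, J. Hamdan, C. Salvi. Genus expansion for non-linear random matrix ensembles with applications to neural networks. arXiv preprint (2024).
- [CL21] W.-K. Chen, W.-K. Lam. Universality of approximate message passing algorithms. *Electron. J. Probab.* 26 (2021).
- [DG20] E. Dyer, G. Gur-Ari. Asymptotics of wide networks from Feynman diagrams. *ICLR* (2020). arXiv:1909.11304.
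- [GT02] F. Guerra, F. L. Toninelli. The thermodynamic limit in mean field spin glass models. *Comm. Math. Phys.* 230 (2002).
- [GY22] E. Golikov, G. Yang. Non-Gaussian tensor programs. *NeurIPS* (2022).
- [H25] S. Hayou. A proof of learning rate transfer under μP. arXiv:2511.01734.
- [Ha24] B. Hanin. Random fully connected neural networks as perturbatively solvable hierarchies. *J. Mach. Learn. Res.* 25 (2024).
- [HY20] J. Huang, H.-T. Yau. Dynamics of deep neural networks and neural tangent hierarchy. *ICML* (2020).
- [LP09] A. Lytova, L. Pastur. Central limit theorem for linear eigenvalue statistics of random matrices with independent entries. *Ann. Probab.* 37 (2009).
- [Ma20] C. Male. Traffic distributions and independence: permutation invariant random matrices and the three notions of independence. *Mem. Amer. Math. Soc.* 267 (2020).
- [NP10] I. Nourdin, G. Peccati. Cumulants on the Wiener space. *J. Funct. Anal.* 258 (2010).
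- [WB+26] G. G. Wen, A. Bietti, N. Ghosh, T. Misiakiewicz, D. Wu. On fast hyperparameter transfer across width and training horizon. arXiv:2612.01449.
- [Y24] H. Yamagishi. Asymptotic expansion of a Hurst index estimator for a stochastic differential equation driven by fBm. arXiv preprint (July 2024).
- [Ya19] G. Yang. Tensor programs I: Wide feedforward or recurrent neural networks of any architecture are Gaussian processes. *NeurIPS* (2019).
- [Ya20] G. Yang. Tensor programs III: Neural matrix laws. arXiv:2009.10685.
- [YGG26] D. Yarotsky, E. Golikov, Y. Gusev. Gradient flow through diagram expansions: learning regimes and explicit solutions. arXiv:2602.04548.
- [YH21] G. Yang, E. J. Hu. Tensor programs IV: Feature learning in infinite-width neural networks. *ICML* (2021).
- [YY23] H. Yamagishi, N. Yoshida. Order estimate of functionals related to fractional Brownian motion. *Stochastic Process. Appl.* 161 (2023).
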